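\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmzeros}{Theorem~\ref{thm:zeros}}
\newtheorem*{thmhard}{Theorem~\ref{thm:hard}}
\newtheorem*{lemimp}{Lemma~\ref{lem:imp}}

\newcommand{\ising}{Z_{\mathrm{Ising}}}
\newcommand{\numP}{\mathrm{\#P}}
\newcommand{\IN}{\textnormal{\textsc{IsingNorm}}}
\newcommand{\IA}{\textnormal{\textsc{IsingArg}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{-3pt}
\item[Name:] #1 \item[Instance:] #2 \item[Output:] #3 \end{description}}

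\title{Short proofs of zero-freeness and hardness for the complex-valued Ising model on bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, Goldberg and Herrera-Poyatos proved two theorems about the Ising partition function $\ising(G;\beta)$ on graphs of maximum degree at most $\Delta$. Write $x=(\beta-1)/(\beta+1)$. The first theorem says that there are no zeros with $|x|\le\tan(\pi/(4\Delta-4))$. The second says that approximating the norm or the argument is $\numP$-hard for every algebraic $\beta\notin\R\cup\{i,-i\}$ with $|x|>1/\sqrt{\Delta-1}$.

We give short, elementary proofs of both. For the first we delete one edge at a time and bound correlations by non-backtracking walks. This gives the larger disk $|x|<1/(\Delta-1)$, whose radius is optimal unless $\mathsf{NP}=\mathsf{RP}$. For the second we replace the theory of Julia sets by one application of Cauchy's estimate, and we finish with a search for a single integer.
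\end{abstract}

\section{Introduction}

A configuration of the Ising model on a graph $G=(V,E)$ gives each vertex $v$ a spin $\sigma_v\in\{-1,1\}$. We allow loops and parallel edges. For a complex \emph{edge interaction} $\beta$, the partition function is
\[
\ising(G;\beta)=\sum_{\sigma\in\{-1,1\}^V}\beta^{m(\sigma)},
\]
where $m(\sigma)$ counts the edges whose ends have equal spins. We are concerned with graphs of maximum degree at most a fixed $\Delta\ge3$, and with two questions about them: where can the partition function vanish, and where is it hard to approximate? The questions are linked by the method of Barvinok \cite{Barvinok} and Patel and Regts \cite{PR}, which turns an open zero-free disk containing $\beta=1$ into an FPTAS on that disk.

We first recall what is known about zeros. Liu, Sinclair and Srivastava \cite{LSS} found a zero-free neighbourhood of the real interval $((\Delta-2)/\Delta,\Delta/(\Delta-2))$. Galanis, Goldberg and Herrera-Poyatos \cite[Theorem~1]{GGH} proved that there are no zeros when $|\beta-1|/|\beta+1|\le\tan(\pi/(4\Delta-4))$. Patel, Regts and Stam \cite{PRS} obtained the radius $(1-o_\Delta(1))/(\Delta-1)$, which is better for large $\Delta$. Our first theorem contains these three statements.

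\newcommand{\statezeros}{Let $\Delta\ge3$ be an integer and let $\beta\in\C$ satisfy $|\beta-1|/|\beta+1|<1/(\Delta-1)$. Then $\ising(G;\beta)\neq0$ for every graph $G$ of maximum degree at most $\Delta$. In particular, this holds whenever $|\beta-1|/|\beta+1|\le\tan(\pi/(4\Delta-4))$.}
\begin{theorem}\label{thm:zeros}
\statezeros
\end{theorem}

The hardness theorem concerns the following problems, in which $\beta$, $\Delta$, $K>1$ and $\rho\in(0,\pi/2)$ are fixed. In both, any rational output is allowed if $\ising(G;\beta)=0$.

\prob{$\IN(\beta,\Delta,K)$.}{A graph $G$ of maximum degree at most $\Delta$.}{A rational number within a factor $K$ of $|\ising(G;\beta)|$.}

\prob{$\IA(\beta,\Delta,\rho)$.}{A graph $G$ of maximum degree at most $\Delta$.}{A rational number within distance $\rho$ of some argument of $\ising(G;\beta)$.}

Our second result is a new proof of \cite[Theorem~3]{GGH}, the theorem that occupies most of that paper. As there, hardness refers to polynomial-time Turing reductions.

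\newcommand{\statehard}{Let $\Delta\ge3$ be an integer. For every algebraic $\beta\notin\R\cup\{i,-i\}$ with $|\beta-1|/|\beta+1|>1/\sqrt{\Delta-1}$, both $\IN(\beta,\Delta,1.01)$ and $\IA(\beta,\Delta,\pi/3)$ are $\numP$-hard.}
\begin{theorem}[Galanis, Goldberg and Herrera-Poyatos]\label{thm:hard}
\statehard
\end{theorem}

Beyond textbook facts, our proofs use one outside result: counting minimum $(s,t)$-cuts exactly is $\numP$-complete \cite{PB}.

\subsection{Proof approach}

We work throughout with the classical high-temperature variable $x=(\beta-1)/(\beta+1)$. For complex edge weights $\mathbf a=(a_e)_{e\in E}$, define
\[
P(G;\mathbf a)=\E\prod_{e=\{u,v\}\in E}(1+a_e\sigma_u\sigma_v),
\]
where $\E$ averages over independent uniform spins. When every weight is $x$, we write $\pi_G(\sigma)$ for the product and $P(G)$ for its average. The quantity $\frac{\beta+1}2(1+x\sigma_u\sigma_v)$ is $\beta$ for equal spins and $1$ for unequal spins, so
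\begin{equation}\label{eq:P}
\ising(G;\beta)=2^{|V|}\Big(\frac{\beta+1}{2}\Big)^{|E|}P(G).
\end{equation}

Adding an edge to a graph multiplies $P$ by $1+xc$, where $c$ is the correlation between its ends before it is added. To prove Theorem~\ref{thm:zeros}, we show by induction that each correlation is bounded in modulus by a sum over non-backtracking walks. No spins are pinned and no auxiliary tree or polymer model is built. Section~\ref{sec:compare} discusses related work.

As in \cite{GGH}, the proof of Theorem~\ref{thm:hard} rests on simulating other edge weights. Let $H$ be a graph with two distinct \emph{terminals} $s$ and $t$. The conditional average $\E[\pi_H\mid\sigma_s,\sigma_t]$ is unchanged when both spins are flipped, so it equals $P(H)+c\,\sigma_s\sigma_t$ for some $c\in\C$.

\begin{definition}\label{def:gadget}
The graph $H$ \emph{implements} $a\in\C$ if $P(H)\ne0$ and
\[
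\E[\pi_H\mid\sigma_s,\sigma_t]=P(H)\,(1+a\sigma_s\sigma_t).
\]
It is a \emph{gadget} if its maximum degree is at most $\Delta$ and its terminals have degree at most $1$. We write $S$ for the set of weights implemented by gadgets.
\end{definition}

\newcommand{\stateimp}{Let $\Delta$ and $\beta$ be as in Theorem~\ref{thm:hard}. Given $z\in\Q(x)$ and an integer $\ell\ge0$, one can compute a gadget $H$ that implements a weight within $2^{-\ell}$ of $z$, together with $P(H)$, in time polynomial in $\ell$ and the size of $z$.}
\begin{lemma}\label{lem:imp}
\stateimp
\end{lemma}

This is the counterpart of \cite[Lemma~5]{GGH}. The proof there extends the machinery of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} to general M\"obius maps. It linearises programs near a repelling fixed point of a rational map $f$. It then uses Julia sets and exceptional points to carry a neighbourhood of that point over the Riemann sphere, controlling the errors near poles.

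We keep the map $f$ of \cite{GGH}. We also keep two ideas of \cite{BGGS}: non-negative integer combinations of powers of a small non-real number are dense, and finitely many contractions whose images cover a disk give exponential precision. Bencs, Huijben and Regts \cite{BHR} use density and contractions in a similar way for series-parallel graphs of unbounded degree. Our savings come from using twice that \emph{$S$ is closed under multiplication}.
\begin{itemize}
\item Weights can be rescaled exactly. After rescaling, parallel composition tends to addition, so one limit replaces the linearisation estimates.
\item Once $S$ is dense in a small disk around $0$, any one weight of modulus greater than $1$ stretches that disk over the plane. So we only need an iterate of $f$ to leave the unit disk, and Cauchy's estimate shows that one does.
\end{itemize}

The reduction in \cite{GGH} adapts that of \cite{Potts}, which recovers ratios of partition functions exactly from approximations. The streamlined reduction of \cite{BHR} does this too. We return to the earlier reduction from minimum cuts of Goldberg and Jerrum \cite{GJ}, which Goldberg and Guo \cite{GG} adapted to complex parameters. Edges of weight $1$ force equal spins, so the degree bound is no obstacle to it. We compare the unknown count only with half-integers. This keeps every query away from a zero and leaves nothing to reconstruct.

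Section~\ref{sec:easy} proves Theorem~\ref{thm:zeros}, and Section~\ref{sec:hard}, which is independent of it, proves Theorem~\ref{thm:hard}. Section~\ref{sec:zeros} recovers the link between zeros and hardness found in \cite{GGH}.

\section{Easiness: the zero-free disk of radius $1/(\Delta-1)$}\label{sec:easy}

\subsection{Non-backtracking walks}

Let $G$ be a loopless graph. A walk is \emph{non-backtracking} if it never uses the same edge twice in succession; parallel edges count as different. Let $W_G(v,u)$ be the sum of $|x|^{\mathrm{length}}$ over all non-backtracking walks from $v$ to $u$, including the empty walk if $u=v$. Reversing walks shows that $W_G(v,u)=W_G(u,v)$. When $P(G)\ne0$, define the \emph{correlation}
\[
\langle\sigma_v\sigma_u\rangle_G=\E[\sigma_v\sigma_u\pi_G]/P(G).
\]

\begin{lemma}\label{lem:walks}
Let $G$ be a loopless graph for which all the sums $W_G(v,u)$ are finite. Then $P(G)\ne0$, and $|\langle\sigma_v\sigma_u\rangle_G|\le W_G(v,u)$ for all vertices $v$ and $u$.
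\end{lemma}

\begin{proof}
We use induction on the number of edges. If $P(G)\neq0$ and $v$ is isolated, then both sides of the inequality are $1$ for $u=v$ and $0$ otherwise. An edgeless graph has $P(G)=1$, so this settles the base case. It remains to take an arbitrary edge $e=\{v,w\}$, and to prove that $P(G)\ne0$ and that the inequality holds for this $v$ and all $u$.

Let $H=G-e$ and $\lambda=|x|W_H(v,w)$. Since $W_H\le W_G$, the induction hypothesis applies to $H$. Consider the walks from $v$ to $u$ of the two forms
\[
(v\leadsto w\xrightarrow{e}v)^k\,(v\leadsto u)
\qquad\text{and}\qquad
(v\xrightarrow{e}w\leadsto v)^k\,(v\xrightarrow{e}w\leadsto u),
\]
where $k\ge0$ and each $\leadsto$ is a non-backtracking walk in $H$, chosen separately in each repetition. Such a walk crosses $e$ in one direction only, so it is non-backtracking. No walk has both forms, because exactly those of the second form cross $e$ from $v$ to $w$. The pieces of a walk are recovered by cutting it at the occurrences of $e$. Hence
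\begin{equation}\label{eq:walks}
\big(W_H(v,u)+|x|W_H(w,u)\big)\sum_{k\ge0}\lambda^k\le W_G(v,u).
\end{equation}
Taking $u=v$ shows that $\lambda<1$, as $W_H(v,v)\ge1$ and $W_G(v,v)<\infty$.

Now $\pi_G=(1+x\sigma_v\sigma_w)\pi_H$, and $|x\langle\sigma_v\sigma_w\rangle_H|\le\lambda$ by induction. Therefore
$P(G)=P(H)(1+x\langle\sigma_v\sigma_w\rangle_H)\ne0$. Using $\sigma_v^2=1$, the induction hypothesis and \eqref{eq:walks}, we get
\[
|\langle\sigma_v\sigma_u\rangle_G|
=\left|\frac{\langle\sigma_v\sigma_u\rangle_H+x\langle\sigma_w\sigma_u\rangle_H}{1+x\langle\sigma_v\sigma_w\rangle_H}\right|
\le\frac{W_H(v,u)+|x|W_H(w,u)}{1-\lambda}\le W_G(v,u).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

\begin{thmzeros}
\statezeros
\end{thmzeros}

\begin{proof}
A loop multiplies $P(G)$ by $1+x\neq0$, so we may assume that $G$ is loopless. At most $\Delta(\Delta-1)^{k-1}$ non-backtracking walks of length $k\ge1$ start at any vertex. As $(\Delta-1)|x|<1$, all the sums $W_G(v,u)$ are finite. Lemma~\ref{lem:walks} and \eqref{eq:P} give $\ising(G;\beta)\ne0$. For the last assertion, strict convexity gives $\tan(y\pi/4)<y$ for $0<y<1$, and we take $y=1/(\Delta-1)$.
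\end{proof}

\subsection{Comparison with earlier work}\label{sec:compare}

The proof in \cite{GGH} passes to Weitz's tree of self-avoiding walks \cite{Weitz}, quotes a divisibility result from \cite{LSS}, and finds an invariant region for the recursion on trees with pinned leaves. The proof in \cite{PRS} decomposes even subgraphs along paths of blocks and gives the radius $(1-1/\sqrt{2\Delta-2})^2/(\Delta-1)$. For $\Delta=3$ these two radii are $0.414\ldots$ and $1/8$, while ours is $1/2$. As far as we know, the radius $1/(\Delta-1)$ is new for general graphs.

In the $\beta$-plane, our disk has the interval of \cite{LSS} as a diameter. As observed in \cite{PRS}, any larger radius would give an FPTAS at some real $\beta\in(0,(\Delta-2)/\Delta)$. This is impossible unless $\mathsf{NP}=\mathsf{RP}$ \cite{GSV,SS}.

Bounding Ising correlations by walks is an old idea. For real ferromagnetic interactions, Fisher \cite{Fisher} used self-avoiding walks, and Saade, Krzakala and Zdeborov\'a \cite{SKZ} used non-backtracking walks. Those bounds rely on positive weights. Non-backtracking walks also appear in expansions of Kac--Ward type for embedded graphs; see Helmuth \cite{Helmuth}, and Lis \cite{Lis} for the resulting regions of analyticity on planar graphs. The point of Lemma~\ref{lem:walks} is that repeated crossings of $e$ pay for a denominator that may have modulus less than $1$.

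\section{Proof of the hardness result}\label{sec:hard}

Fix $\Delta\ge3$ and an algebraic $\beta\notin\R\cup\{i,-i\}$, and put $d=\Delta-1$. The M\"obius map $\beta\mapsto x$ preserves $\R\cup\{\infty\}$ and fixes $\pm i$, so $x\notin\R\cup\{i,-i\}$. The remaining hypothesis of Theorem~\ref{thm:hard} is $d|x|^2>1$. We do not need it until Section~\ref{sec:large}.

All exact computations take place in the fixed number field $\Q(x,\overline x)$, which contains $S$. We store an element by its rational coordinates in a fixed basis. Arithmetic and comparison of moduli then take polynomial time. So does approximating the argument of a non-zero element to a fixed additive error, or its modulus to a fixed factor. Gadgets that depend only on $\Delta$ and $\beta$ are built into our algorithms.

\subsection{Series and parallel compositions}

Suppose that we replace an edge of weight $a$ by a gadget $H$ that implements $a$, identifying the terminals with the ends of the edge. By Definition~\ref{def:gadget}, averaging over the new spins restores the factor of that edge, multiplied by the non-zero constant $P(H)$. The degrees of the old vertices do not increase. We use three standard instances of this substitution. Write
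\[
a\oplus b=\frac{a+b}{1+ab},\qquad f(a)=x^2\,\frac{(1+a)^d-(1-a)^d}{(1+a)^d+(1-a)^d}.
\]

\begin{proposition}\label{prop:ops}
The set $S$ contains $0$ and $x$. If $a,b,c\in S$, then
\begin{enumerate}
\item[(i)] $ab\in S$;
\item[(ii)] $c^2(a\oplus b)\in S$, provided that $ab\ne-1$;
\item[(iii)] $f(a)\in S$, provided that $a$ is not a pole of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two isolated terminals implement $0$, and a single edge implements $x$. For (i), put two gadgets in series: the average of $(1+a\sigma_s\sigma_v)(1+b\sigma_v\sigma_t)$ over $\sigma_v$ is $1+ab\sigma_s\sigma_t$. For gadgets in parallel we have, with $y=\sigma_s\sigma_t$,
\begin{align*}
(1+ay)(1+by)&=(1+ab)+(a+b)y,\\
2(1+ay)^d&=\big((1+a)^d+(1-a)^d\big)+\big((1+a)^d-(1-a)^d\big)y.
\end{align*}
For (ii), put gadgets for $a$ and $b$ in parallel and attach a gadget for $c$ in series at each end. For (iii), put $d$ gadgets for $a$ in parallel and attach an edge at each end. The numerator and denominator of $f$ have no common zero, so the denominator is non-zero at $a$. The junctions have degree at most $3$ in (ii) and at most $d+1=\Delta$ in (iii).
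\end{proof}

In (i), the value of $P$ on the new gadget is the product of its values on the parts. In (ii), it is that product times $1+ab$.

\subsection{Implementing a disk around the origin}

\begin{lemma}\label{lem:small}
The set $S$ contains a non-real number $\tau$ with $|\tau|<1$.
\end{lemma}

\begin{proof}
If $|x|<1$, take $\tau=x$. Otherwise $S$ contains a non-real $c$ with $|c|>1$. Indeed, if $|x|>1$ we take $c=x$. If $x=e^{i\theta}$ we take $c=x^2(x\oplus x)=x^2/\cos\theta$, which works because $x\notin\{\pm1,\pm i\}$. For $j\ge1$, the non-zero numbers
\[
\tau_j=c^2(c^j\oplus c^j)=\frac{2c^{j+2}}{1+c^{2j}}
\]
lie in $S$ and tend to $0$. Since $\tau_{j+1}/\tau_j\to1/c\notin\R$, infinitely many of them are non-real.
\end{proof}

Fix such a $\tau$, and let $T=\bigcup_{p\ge0}\tau^{-p}S$. By Proposition~\ref{prop:ops}(i), each $u\in T$ satisfies $\tau^pu\in S$ for all large $p$.

\begin{lemma}\label{lem:dense}
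The set $T$ is dense in $\C$.
\end{lemma}

\begin{proof}
Let $u,v\in T$. For large $p$, Proposition~\ref{prop:ops}(ii) shows that $T$ contains
\[
\tau^{-p-2}\cdot\tau^2(\tau^pu\oplus\tau^pv)=\frac{u+v}{1+\tau^{2p}uv},
\]
which tends to $u+v$. So the closure of $T$ is closed under addition. It therefore contains $m\tau^j+m'\tau^{j+1}$ for all integers $m,m'\ge0$ and $j\ge1$.

Multiplication by $\tau$ turns the plane through a fixed angle of absolute value strictly between $0$ and $\pi$. The convex cones spanned by consecutive powers of $\tau$ thus sweep around the origin infinitely often. So, given $z\in\C$, there are arbitrarily large $j$ for which $z=\alpha\tau^j+\alpha'\tau^{j+1}$ with real $\alpha,\alpha'\ge0$. Rounding $\alpha$ and $\alpha'$ down to integers moves this point by at most $2|\tau|^j$.
\end{proof}

We now expand any small number in ``digits'' taken from a finite subset of $S$.

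\begin{lemma}\label{lem:disk}
There is $r>0$ with the following property. For every $z\in\C$ with $|z|\le r$ and every integer $n\ge0$, some gadget $H$ with $O(n)$ edges implements a weight $\hat z$ with $|\hat z-z|\le r|\tau|^n$. If $z\in\Q(x)$, then $H$ and $P(H)$ can be computed in time polynomial in $n$ and the size of $z$.
\end{lemma}

\begin{proof}
Let $\phi_a(u)=\tau^2(a\oplus u)$. Choose $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eq:contract}
|\phi_a'(u)|=|\tau|^2\,\frac{|1-a^2|}{|1+au|^2}\le|\tau|\qquad\text{whenever }|a|,|u|\le\delta.
\end{equation}
By Lemma~\ref{lem:dense} and compactness, some finite set $F_0\subseteq T$ comes within $1/2$ of every point of the disk $|w|\le|\tau|^{-2}$. Put $F=\tau^pF_0$ and $r=|\tau|^p$. We take $p$ so large that $F\subseteq S$, that $|a|\le\delta$ for all $a\in F$, and that $2r|\tau|^{-2}\le\delta$.

We use induction on $n$, taking $\hat z=0$ when $n=0$. For $n\ge1$, let $w=z/\tau^2$ and let $a$ be a point of $F$ nearest to $w$. Then $|w-a|\le r/2$ and $|aw|\le1/4$. Hence
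\[
u=\frac{w-a}{1-aw}\qquad\text{satisfies}\qquad|u|\le r\quad\text{and}\quad\phi_a(u)=z.
\]
By induction there is $\hat u\in S$ with $|\hat u-u|\le r|\tau|^{n-1}$, and in particular $|\hat u|\le2r\le\delta$. Set $\hat z=\phi_a(\hat u)$. Then $\hat z\in S$ by Proposition~\ref{prop:ops}(ii), and $|\hat z-z|\le r|\tau|^n$ by \eqref{eq:contract}.

Each step adds three gadgets from a fixed finite list, so $H$ has $O(n)$ edges. The maps $z\mapsto u$ and $\hat u\mapsto\hat z$ come from a fixed finite list of M\"obius maps, and composing at most $n$ of them gives a matrix with entries of size $O(n)$. All the numbers involved therefore have polynomial size. So does $P(H)$, which each step multiplies by $1+a\hat u$ and by a constant depending on $a$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:imp}}\label{sec:large}

\begin{lemma}\label{lem:large}
If $d|x|^2>1$, then $S$ contains a number $b$ with $|b|>1$.
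\end{lemma}

\begin{proof}
Let $D$ be the open disk $|z|<r$, where $r$ is given by Lemma~\ref{lem:disk}. We have $f(0)=0$ and $f'(0)=dx^2$, so the $n$-th iterate $f^n$ has derivative $(dx^2)^n$ at $0$. Choose $n\ge1$ with $|dx^2|^n>1/r$. If $|f^n|\le1$ on $D$, then $f^n$ would be holomorphic there, and Cauchy's estimate would give $|(f^n)'(0)|\le1/r$. So $|f^n|>1$ on a non-empty open subset of $D$. Remove from this subset the finitely many poles of $f,f^2,\dots,f^n$. What remains is open and non-empty, so it contains some $a\in S$ by Lemma~\ref{lem:disk}. Applying Proposition~\ref{prop:ops}(iii) $n$ times gives $b=f^n(a)\in S$.
\end{proof}

\begin{lemimp}
\stateimp
\end{lemimp}

\begin{proof}
Fix $b$ as in Lemma~\ref{lem:large}. Take the least $j\ge0$ with $|z|\le r|b|^j$, and then the least $n\ge0$ with $r|b|^j|\tau|^n\le2^{-\ell}$. Both are polynomially bounded. Apply Lemma~\ref{lem:disk} to $z/b^j$ and $n$, and put the resulting gadget in series with $j$ gadgets for $b$.
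\end{proof}

\subsection{Reducing exact counting to approximation}

An \emph{$(s,t)$-cut} is a set of edges whose removal separates $s$ from $t$. Provan and Ball \cite{PB} proved that the following problem is $\numP$-complete.

\prob{\textsc{\#Minimum Cardinality $(s,t)$-Cut}.}{A graph $G$ and distinct vertices $s,t$.}{The number $N$ of $(s,t)$-cuts of minimum cardinality.}

We may assume that $G$ is loopless and connected. (If $s$ and $t$ lie in different components then $N=1$, and otherwise the other components can be discarded.) Let $G$ have $n$ vertices and $m$ edges. Let $k\ge1$ be the minimum size of an $(s,t)$-cut, which is computable in polynomial time.

Write $\cut(\sigma)$ for the number of edges of $G$ whose ends have unequal spins. Since $G$ is connected, $\sigma$ is determined by the set of these edges and by $\sigma_s$. Every minimum cut is such a set: remove the cut, and give spin $1$ exactly to the component of $s$. Thus $N$ is the number of $\sigma$ with $\sigma_s=1$, $\sigma_t=-1$ and $\cut(\sigma)=k$. In particular, $1\le N<2^n$.

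\begin{lemma}\label{lem:query}
Let $\Delta$ and $\beta$ be as in Theorem~\ref{thm:hard}. Given $(G,s,t)$ as above and $q\in\mathbb Z+\frac12$ with $0<q<2^n$, one can compute in polynomial time a graph $G_q$ of maximum degree at most $\Delta$ and a non-zero $C_q\in\Q(x)$ such that
\[
\ising(G_q;\beta)=C_q\,(N-q)(1+\zeta)\qquad\text{for some }\zeta\in\C\text{ with }|\zeta|\le2^{-8}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=2^{-2n-10}$. Give every edge of $G$ the weight $(1-\varepsilon)/(1+\varepsilon)$, and add an edge $\{s,t\}$ of weight $-(1+q\varepsilon^k)/(1-q\varepsilon^k)$. The factors for equal and unequal spins are then
\[
\frac2{1+\varepsilon}\,(1,\ \varepsilon)\quad\text{on an old edge},\qquad
\frac2{1-q\varepsilon^k}\,(-q\varepsilon^k,\ 1)\quad\text{on the new edge}.
\]
Next, replace each vertex by a path with one vertex for each incident edge, and give the path edges weight $1$. The factor $1+\sigma_u\sigma_v$ of a path edge is $0$ for unequal spins. For equal spins it is $2$, which cancels the factor $1/2$ from averaging over one more spin. So this replacement does not change $P$.

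We now have a weighted graph $(J,\mathbf a)$ of maximum degree at most $3$, with $M\le3(m+1)$ edges and rational weights in $[-2,2]$. Fixing $\sigma_s=1$ by symmetry gives $P(J;\mathbf a)=cY$, where
\[
c=\frac{2^{m-n+2}\,\varepsilon^k}{(1+\varepsilon)^m(1-q\varepsilon^k)},\qquad
Y=\sum_{\sigma_s=1,\ \sigma_t=-1}\varepsilon^{\cut(\sigma)-k}\;-\;q\sum_{\sigma_s=\sigma_t=1}\varepsilon^{\cut(\sigma)},
\]
and the sums are over configurations of $G$. Exactly $N$ terms of the first sum and one term of the second are equal to $1$. The other terms number fewer than $2^n$ in total, and each is at most $\varepsilon$. Hence $|Y-(N-q)|\le2^{2n}\varepsilon=2^{-10}$.

Take the least $\ell\ge0$ with $M4^M2^{-\ell}\le2^{-10}c$. It is polynomially bounded because $c\ge2^{-n}\varepsilon^k$. To obtain $G_q$, use Lemma~\ref{lem:imp} to replace each edge $e$ of $J$ by a gadget $H_e$ that implements some $\hat a_e$ with $|\hat a_e-a_e|\le2^{-\ell}$. Every edge factor in $P(J;\mathbf a)$ or $P(J;\hat{\mathbf a})$ has modulus at most $4$. Changing one weight at a time, we get
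\[
|P(J;\hat{\mathbf a})-P(J;\mathbf a)|\le M4^M2^{-\ell}\le2^{-10}c.
\]
So $P(J;\hat{\mathbf a})/c$ is within $2^{-9}$ of $N-q$, and $|N-q|\ge1/2$. Finally, $P(G_q)=P(J;\hat{\mathbf a})\prod_eP(H_e)$. By \eqref{eq:P}, the lemma holds with
\[
C_q=c\;2^{|V(G_q)|}\Big(\frac{\beta+1}2\Big)^{|E(G_q)|}\prod_eP(H_e).\qedhere
\]
\end{proof}

It remains to search for $N$. With the norm oracle we repeatedly move by the estimated distance to $N$, in the spirit of the search used by Aaronson and Arkhipov \cite{AA} for the permanent.

\begin{thmhard}
\statehard
\end{thmhard}

\begin{proof}
We compute $N$ by calling either oracle on the graphs $G_q$ of Lemma~\ref{lem:query}. Their partition functions are non-zero, so the oracle's guarantee always applies.

Suppose first that we have an oracle for $\IA(\beta,\Delta,\pi/3)$. Subtract from its answer an argument of $C_q$, computed to within $0.01$. Modulo $2\pi$, the result is within $\pi/3+0.02<\pi/2$ of $0$ if $N>q$, and within the same distance of $\pi$ if $N<q$. We can therefore decide whether $N>q$, and binary search finds $N$ with $O(n)$ calls.

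Suppose now that we have an oracle for $\IN(\beta,\Delta,1.01)$. Divide its answer by a rational number within a factor $1.01$ of $|C_q|$. This estimates $|N-q|$ within a factor $1.01^3<1.04$. Dividing by $1.04$ gives a rational $R$ with
\[
0.9\,|N-q|\le R\le|N-q|.
\]
Start with $q=1/2<N$. If $R<1$, then $0<N-q<3/2$, so $N=q+1/2$ and we stop. Otherwise replace $q$ by $q+\lfloor R\rfloor$ and repeat. The new value lies in $\mathbb Z+\frac12$ and is at most $N$, so it is still less than $N$. Since $\lfloor R\rfloor\ge R/2\ge0.45(N-q)$, each round multiplies the gap $N-q$ by at most $0.55$. The gap starts below $2^n$ and never falls below $1/2$, so we stop after $O(n)$ calls.
\end{proof}

\section{From zeros to hardness}\label{sec:zeros}

The hypothesis $d|x|^2>1$ served only to produce the weight $b$ of Lemma~\ref{lem:large}. So, for algebraic $\beta\notin\R\cup\{i,-i\}$, both problems are $\numP$-hard as soon as one gadget implements a weight of modulus greater than $1$. This gives a quick proof of another result of \cite{GGH}.

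\begin{corollary}[{\cite[Section~4]{GGH}}]
Let $\Delta\ge3$ and let $\beta\notin\R\cup\{i,-i\}$ be algebraic. Let $G$ be a graph of maximum degree at most $\Delta$ with distinct vertices $s,t$ of degree at most $\Delta-1$. Suppose that $\ising(G;\beta)=0$, but that the sum is non-zero when restricted to some fixed values of $\sigma_s$ and $\sigma_t$. Then $\IN(\beta,\Delta,1.01)$ and $\IA(\beta,\Delta,\pi/3)$ are both $\numP$-hard.
\end{corollary}

\begin{proof}
The hypotheses say that $\E[\pi_G\mid\sigma_s,\sigma_t]=cy$ with $c\ne0$, where $y$ is the product of the terminal spins. Attaching an edge in series at each end turns this into $x^2cy$, and the new terminals have degree $1$. Put the result in parallel with a gadget for $\tau^j$. As $y(1+\tau^jy)=\tau^j(1+\tau^{-j}y)$, this graph implements $\tau^{-j}$, and its terminals have degree at most $2$. One more edge at each end gives a gadget for $x^2\tau^{-j}$, whose modulus exceeds $1$ for large $j$.
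\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AA} S.~Aaronson and A.~Arkhipov. The computational complexity of linear optics. \emph{Theory Comput.} 9, 2013.

\bibitem{Barvinok} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BHR} F.~Bencs, J.~Huijben and G.~Regts. Approximating the chromatic polynomial is as hard as computing it exactly. \emph{Comput. Complexity} 33, article 1, 2024. arXiv:2211.13790.

\bibitem{BGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg and D.~\v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.} 49, 2020.

\bibitem{Fisher} M.~E.~Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.} 162, 1967.

\bibitem{GGH} A.~Galanis, L.~A.~Goldberg and A.~Herrera-Poyatos. The complexity of approximating the complex-valued Ising model on bounded degree graphs. \emph{SIAM J. Discrete Math.} 36, 2022. Numbering follows arXiv:2105.00287.

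\bibitem{Potts} A.~Galanis, L.~A.~Goldberg and A.~Herrera-Poyatos. The complexity of approximating the complex-valued Potts model. \emph{Comput. Complexity} 31, 2022. arXiv:2005.01076.

\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.} 25, 2016.

\bibitem{GG} L.~A.~Goldberg and H.~Guo. The complexity of approximating complex-valued Ising and Tutte partition functions. \emph{Comput. Complexity} 26, 2017. arXiv:1409.5627.

\bibitem{GJ} L.~A.~Goldberg and M.~Jerrum. The complexity of computing the sign of the Tutte polynomial. \emph{SIAM J. Comput.} 43, 2014. arXiv:1202.0313.

\bibitem{Helmuth} T.~Helmuth. Ising model observables and non-backtracking walks. \emph{J. Math. Phys.} 55, 2014. arXiv:1209.3996.

\bibitem{Lis} M.~Lis. Phase transition free regions in the Ising model via the Kac--Ward operator. \emph{Comm. Math. Phys.} 331, 2014.

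\bibitem{LSS} J.~Liu, A.~Sinclair and P.~Srivastava. Fisher zeros and correlation decay in the Ising model. \emph{J. Math. Phys.} 60, 2019. arXiv:1807.06577.

\bibitem{PR} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017. arXiv:1607.01167.

\bibitem{PRS} V.~Patel, G.~Regts and A.~Stam. A near-optimal zero-free disk for the Ising model. \emph{Combinatorial Theory} 4(2), article 9, 2024. arXiv:2311.05574.

\bibitem{PB} J.~S.~Provan and M.~O.~Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.} 12, 1983.

\bibitem{SKZ} A.~Saade, F.~Krzakala and L.~Zdeborov\'a. Spectral bounds for the Ising ferromagnet on an arbitrary given graph. \emph{J. Stat. Mech.}, 2017. arXiv:1609.08269.

\bibitem{SS} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014.

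\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{Proceedings of STOC}, 2006.

\end{thebibliography}
\end{document}
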